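\documentclass{PoS}

\usepackage{amssymb,amsmath}

\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\LP}{\Lambda_{\rm PT}}
\newcommand{\LA}{\Lambda_{\rm APT}}

\title{Exact ordering of the scale parameters for the moments of
$\Delta q_3$ and $D^{\pi^+}_{u_v}$ in the analytic approach to QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{Exact ordering of the scale parameters in analytic QCD}


\abstract{The inequality $\LA>\LP$ between the scale parameters of
analytic (APT) and ordinary (PT) perturbation theory has been observed
in fits of nonsinglet quantities. We prove it for the $Q^2$ evolution of
the Mellin moments of the polarized distribution $\Delta q_3$, the
fragmentation function $D^{\pi^+}_{u_v}$ and the structure function
$xF_3$, for any input shape. In the leading order, with four flavors, it
extends to the chain $\LP<\LA(2)<\LA(3)<\dots$ for the moments
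$N\le128$. The limit on $N$ is sharp. We give an explicit lower bound on
$\LA/\LP$ and show that the APT evolution has a maximal rate, which cuts
the chain off: for $6\le N\le26$ no value of $\LA$ reproduces a PT
evolution with mean coupling $\alpha_s\ge0.324$. We also prove
$\LA>\LP$ for a class of next-to-leading order solutions with the exact
two-loop coupling.}

\begin{document}

\section{Introduction}

We compare the $Q^2$ evolution of nonsinglet quantities in ordinary
perturbation theory (PT) with that in analytic perturbation theory (APT)
\cite{ShS,BMS}. Our question is whether the difference between the scale
parameters extracted in the two approaches is a property of particular
data or follows from the theory.

Sidorov and Solovtsova found $\LA>\LP$ in leading order (LO) fits of the
combined $xF_3$ data \cite{SS2} and of `fake' data on $\Delta q_3$ and
$D^{\pi^+}_{u_v}$ \cite{SS3}. Their fit of the CCFR data alone gave the
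opposite order of the central values, within errors \cite{SS1}. Ayala
and Mikhailov \cite{AM} extended the nonsinglet APT evolution to the
next-to-leading order (NLO) and observed numerically that, at equal
$\Lambda$, it is slower than in PT. Analytic couplings have also been
applied beyond LO to $F_2$ \cite{KKS} and, with a modified spectral
density, to $g_1^{NS}$ \cite{GMA}. The APT functions themselves are now
known as $1/L$ expansions through five loops \cite{KZ}. To our knowledge,
the comparisons of the two evolutions have all been numerical. Here we
derive exact inequalities. They fix the sign of $\LA-\LP$, bound its
size from below and determine how it changes with the number of the
moment.

\section{Theoretical framework}

We work at leading twist with a fixed number of flavors $n_f$. Let
$a=\beta_0\alpha_s/(4\pi)$, $\beta_0=11-2n_f/3$ and
$L=\ln(Q^2/\Lambda^2)$. The analytic image of a PT expression $f(L)$ is
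\begin{equation}\label{disp}
[f]_{\rm an}(L)=\frac1\pi\int_{-\infty}^{\infty}d\ell\,
\frac{{\rm Im}\,f(\ell-i\pi)}{1+e^{L-\ell}}\,.
\end{equation}
In LO, $a=1/L$, and the image of $a^\nu$ for $L>0$ is \cite{BMS}
\begin{equation}\label{Anu}
\cA_\nu(L)=L^{-\nu}-P_\nu(L)\,,\qquad
P_\nu(L)=\frac1{\Gamma(\nu)}\sum_{k=1}^\infty k^{\nu-1}e^{-kL}\,.
\end{equation}
This formula also defines $\cA_\nu$ for $\nu\le0$; in particular,
$\cA_0=1$ and $\cA_{-1}=L$. For $\nu\ge0$ the function $\cA_\nu$ is
analytic in the strip $|{\rm Im}\,L|<\pi$. We use the known properties
\cite{BMS}
\begin{equation}\label{prop}
\cA_\nu'=-\nu\cA_{\nu+1}\,,\qquad
\cA_\nu(0)=-\frac{\zeta(1-\nu)}{\Gamma(\nu)}\,,\qquad
\cA_n(-L)=(-1)^n\cA_n(L)\,,~~n=2,3,\dots
\end{equation}

Between two scales $Q_1^2<Q_2^2$ the $N$th nonsinglet moment is
multiplied by
\begin{equation}\label{evol}
E^{\rm PT}=\left(\frac{L_1}{L_2}\right)^{\nu}\quad\mbox{or}\quad
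E^{\rm APT}=\frac{\cA_\nu(L_2)}{\cA_\nu(L_1)}\,,\qquad
L_i=\ln\frac{Q_i^2}{\Lambda^2}\,,
\end{equation}
with $\Lambda=\LP<Q_1$ or $\Lambda=\LA$, respectively. The index is the
same for $\Delta q_3$, $D^{\pi^+}_{u_v}$ and $xF_3$:
\begin{equation}\label{nuN}
\nu(N)=\frac{4}{3\beta_0}\Bigg[4\sum_{j=1}^N\frac1j-3-\frac2{N(N+1)}\Bigg].
\end{equation}
It increases with $N$. All values of $N$ quoted below refer to $n_f=4$,
for which $\nu\le1,\,2,\,3$ means $N\le5,\,26,\,128$, respectively.

In Refs.~\cite{SS1,SS2} the two scale parameters were related by the
condition $a^\nu=\cA_\nu$ at one point. However, the normalization of
$\cA_\nu$ cancels in Eq.~(\ref{evol}), and only its logarithmic slope is
measured. We therefore introduce an effective coupling and its mean
value,
\begin{equation}\label{r}
r_\nu(L)=\frac{\cA_{\nu+1}(L)}{\cA_\nu(L)}\,,\qquad
R_\nu(\Lambda)=\frac1\tau\int_{L_1}^{L_2}dL\,r_\nu(L)\,,\qquad
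\tau=\ln\frac{Q_2^2}{Q_1^2}\,.
\end{equation}
Then $E^{\rm APT}=\exp(-\nu\tau R_\nu)$, provided $\cA_\nu$ has no zero
in the interval. Three other prescriptions belong to the same family.
Replacing $R_\nu$ by $R_{-1}$ gives PT, because $r_{-1}=1/L$. Replacing
it by $R_0$ gives the DGLAP equation with $r_0=\cA_1$ in the kernel.
Replacing it by $R_1$ gives the `naive' analytization
$[\cA_1(L_2)/\cA_1(L_1)]^\nu$.

Our central result is that the whole family is ordered:
\begin{equation}\label{main}
\cA_\nu(L)>0\,,\quad \cA_\mu(L)>0\,,\qquad r_\nu(L)>r_\mu(L)
\end{equation}
in each of the two regions
\begin{equation}\label{regions}
{\rm (a)}~~-1\le\nu<\mu\le3\,,~~L>0\,;\qquad
{\rm (b)}~~0\le\nu<\mu\le2\,,~~-\infty<L<\infty\,.
\end{equation}
We prove this in Sec.~3 and apply it to the scale parameters in Sec.~4.

\section{Properties of the effective coupling}

\subsection{Integer indices}

Define
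\begin{equation}\label{YT}
Y_\nu=\cA_\nu-L\cA_{\nu+1}\,,\qquad T_n=\cA_{n+1}^2-\cA_n\cA_{n+2}\,.
\end{equation}
We need the signs of $Y_2$, $Y_3$ and $T_3$. With $y=L/2$,
$s=1/\sinh^2y$ and $q=\coth y$, differentiation of $P_1=1/(e^L-1)$ gives
\begin{equation}\label{Pn}
L^2P_2=y^2s\,,\quad L^3P_3=y^3qs\,,\quad
L^4P_4=y^4s\left(s+\tfrac23\right),\quad
L^5P_5=y^5qs\left(s+\tfrac13\right).
\end{equation}
Hence $\cA_2=(1-y^2s)/L^2$ and $Y_2=s(yq-1)/4$ are positive for all real
$L$; both equal $1/12$ at $L=0$. For $L>0$,
\begin{equation}\label{Y3}
Y_3=\frac{s^2}{48}\left[L(2+\cosh L)-3\sinh L\right]
=\frac{s^2}{48}\sum_{j=2}^\infty\frac{(2j-2)L^{2j+1}}{(2j+1)!}>0\,.
\end{equation}
It follows that
\begin{equation}\label{g}
g(L)\equiv L^3\cA_3(L)\quad\mbox{obeys}\quad g(0)=0\,,\quad
g'=3L^2Y_3>0\quad(L>0)\,.
\end{equation}
In particular, $\cA_3>0$ for $L>0$. This is Lazarevi\'c's inequality
$\cosh y<(\sinh y/y)^3$ (see Ref.~\cite{AVZ}).

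Next we show that $T_3>0$ for $L>0$. Since $q^2=1+s$, we have
$L^8(P_4^2-P_3P_5)=y^8s^2/9$, so
\begin{equation}\label{T3}
L^8T_3=L^3P_3-2L^4P_4+L^5P_5+\frac{y^8s^2}{9}=\frac{y^3F(y)}{\sinh^5y}\,,
\end{equation}
where
\[
F=\Big(\frac14+\frac{y^2}{12}\Big)\cosh3y-\frac y3\sinh3y
+\Big(\frac{11y^2}{12}-\frac14\Big)\cosh y
+\Big(\frac{y^5}9-y\Big)\sinh y\,.
\]
The Taylor series $108F=\sum f_m\,y^m/m!$ runs over even $m$, with
\begin{equation}\label{fm}
f_m=3^m(m^2-13m+27)+(99m^2-207m-27)+12\,m(m-1)(m-2)(m-3)(m-4)\,.
\end{equation}
Substitution gives $f_0=f_2=f_4=f_6=f_8=0$ and $f_{10}=193536$. For
$m\ge12$ each of the three terms in Eq.~(\ref{fm}) is positive. Thus
$T_3>0$.

\subsection{Fractional indices}

Let $n=1,2,3$ and $-1<\nu<n$, and put
$C_\nu=n!/[\Gamma(\nu+1)\Gamma(n-\nu)]>0$. Then
\begin{equation}\label{frac}
\cA_{\nu+1}(L)=C_\nu\int_0^\infty dt\,t^{n-1-\nu}\cA_{n+1}(L+t)\,,\qquad
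Y_\nu(L)=C_\nu\int_0^\infty dt\,t^{n-1-\nu}\,Y_n(L+t)\,.
\end{equation}
Fractional integrals of the first type were used in
Refs.~\cite{KKS,CK}. What matters here is that $Y_\nu$ has the same
kernel. For $L>0$ the first formula follows by integrating
Eq.~(\ref{Anu}) term by term with Euler's beta and gamma integrals. The
second follows in the same way from
\[
Y_\nu(L)=\frac1{\Gamma(\nu+1)}\sum_{k=1}^\infty k^{\nu-1}(kL-\nu)e^{-kL}\,.
\]
For $\nu\ge0$ both sides of each formula are analytic near the real $L$
axis, so Eqs.~(\ref{frac}) then hold for all real $L$.

Suppose that $Y_n>0$ and $T_n>0$ on $[L,\infty)$. The function
$h=\cA_{n+1}/Y_n$ is strictly increasing there, because
Eq.~(\ref{prop}) gives
\begin{equation}
h'=(n+1)\,T_n/Y_n^2\,.
\end{equation}
Consider the determinant
\begin{equation}
W_{\nu\mu}=\cA_{\nu+1}\cA_\mu-\cA_{\mu+1}\cA_\nu
=\cA_{\nu+1}Y_\mu-\cA_{\mu+1}Y_\nu\,.
\end{equation}
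For $-1<\nu<\mu<n$ we insert Eqs.~(\ref{frac}) and symmetrize:
\begin{align}
W_{\nu\mu}=\frac{C_\nu C_\mu}2\int_0^\infty\!dt\int_0^\infty\!dv\;&
(tv)^{n-1-\mu}\,Y_n(L+t)\,Y_n(L+v)\nonumber\\
&\times\left(t^{\mu-\nu}-v^{\mu-\nu}\right)\left[h(L+t)-h(L+v)\right]>0\,.
\label{sym}
\end{align}
At the ends of the range of indices, $W_{-1,\mu}=Y_\mu>0$ and
\[
W_{\nu n}=C_\nu Y_n(L)\int_0^\infty dt\,t^{n-1-\nu}\,Y_n(L+t)
\left[h(L+t)-h(L)\right]>0\,.
\]
The symmetrization is Chebyshev's standard argument. The idea of passing
from one convexity condition to a continuous range of indices is taken
from the theory of normalized Mellin transforms (see Ref.~\cite{FGP}).

By Sec.~3.1 we may take $n=3$ for any $L>0$. This proves $W_{\nu\mu}>0$
in region (a), and in particular $T_2=W_{23}>0$ for $L>0$. By
Eq.~(\ref{prop}), $T_2$ is even and $T_2(0)=1/8640$, so $T_2>0$ on the
whole axis. We may therefore take $n=2$ for any real $L$, which proves
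$W_{\nu\mu}>0$ in region (b).

It remains to check that $\cA_\nu>0$. For the end values of the index
this is already known. Inside region (a), Eqs.~(\ref{frac}) with $n=3$
give
\[
\cA_\nu=Y_\nu+L\cA_{\nu+1}
=C_\nu\int_0^\infty dt\,t^{2-\nu}\,
\frac{t\,Y_3(L+t)+L\,\cA_3(L+t)}{L+t}>0\,.
\]
Inside region (b), the first formula in (\ref{frac}), with $n=1$ and
$\nu\to\nu-1$, expresses $\cA_\nu$ as an integral of $\cA_2>0$. Dividing
$W_{\nu\mu}$ by $\cA_\nu\cA_\mu$ completes the proof of
Eq.~(\ref{main}).

\subsection{The maximal rate}

For all real $L$,
\begin{equation}\label{limit}
r_1(L)<\frac3{14}\,.
\end{equation}
For $L\le0$ we have $\cA_1\ge1/2$, because $\cA_1'=-\cA_2<0$. Also
$\cA_2\le1/12$, because $\cA_2$ is even and decreases for $L>0$. Hence
$r_1\le1/6$. For $L>0$ we expand
\begin{align}
L^2(e^L-1)^2(3\cA_1-14\cA_2)
&=(3L-14)(e^L-1)^2+L^2(11e^L+3)\nonumber\\
&=\sum_{m=4}^\infty\left[(3m-28)2^{m-1}+11m^2-17m+28\right]\frac{L^m}{m!}\,.
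\end{align}
For $m=4,\dots,9$ the square bracket equals $8,\,10,\,2,\,0,\,84,\,510$,
and for $m\ge10$ it is evidently positive. This proves
Eq.~(\ref{limit}).

\section{Comparison of the scale parameters}

\subsection{The LO $Q^2$ evolution}

For $0\le\nu\le2$ we allow any $\Lambda>0$. For the other indices in
$[-1,3]$ we allow $0<\Lambda<Q_1$. Fix $\LP$, and let
\begin{equation}\label{abar}
\bar a=R_{-1}(\LP)
=\frac1\tau\,\ln\frac{\ln(Q_2^2/\LP^2)}{\ln(Q_1^2/\LP^2)}
\end{equation}
be the mean PT coupling. Denote by $\Lambda_\nu$ the smallest allowed
solution of $R_\nu(\Lambda)=\bar a$, if a solution exists. Thus
$\Lambda_{-1}=\LP$, and $\LA(N)\equiv\Lambda_{\nu(N)}$ is the smallest
parameter with which APT reproduces the PT evolution of the $N$th moment.

Let $-1\le\nu<\mu\le3$ and suppose that $\Lambda_\mu$ exists. If it is
allowed for the index $\nu$, Eq.~(\ref{main}) gives
$R_\nu(\Lambda_\mu)>\bar a$. The function $R_\nu$ is continuous and
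vanishes as $\Lambda\to0$, so $\Lambda_\nu$ exists and
$\Lambda_\nu<\Lambda_\mu$. For $\nu\ge0$ the value $\Lambda_\mu$ is
always allowed. For $\nu=-1$ the only other possibility is
$\Lambda_\mu\ge Q_1>\LP$. We conclude that
\begin{equation}\label{chain}
\LP<\Lambda_0<\LA(2)<\LA(3)<\dots<\LA(N)\,,\qquad \nu(N)\le3\,,
\end{equation}
and that the existence of the last member implies that of all the
others. The parameter $\Lambda_1$ of the naive analytization fits into
this chain between $\LA(5)$ and $\LA(6)$.

The lower bound $\Lambda_0$ is elementary. Since $r_0=\cA_1$ is the
derivative of $\ln[L/(1-e^{-L})]$, it solves
\begin{equation}\label{Lambda0}
\frac{\ln(Q_2^2/\Lambda_0^2)}{\ln(Q_1^2/\Lambda_0^2)}\;
\frac{1-\Lambda_0^2/Q_1^2}{1-\Lambda_0^2/Q_2^2}
=\frac{\ln(Q_2^2/\LP^2)}{\ln(Q_1^2/\LP^2)}\,.
\end{equation}
The left-hand side increases with $\Lambda_0$, because $\cA_1$ decreases
with $L$.

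For $1\le\nu\le3$, Eqs.~(\ref{main}) and (\ref{limit}) give
$R_\nu<3/14$. Therefore, for every allowed $\LA$,
\begin{equation}\label{misfit}
\frac{E^{\rm APT}}{E^{\rm PT}}>
\exp\left[\nu\tau\left(\bar a-\frac3{14}\right)\right].
\end{equation}
If $\bar a\ge3/14$, the chain (\ref{chain}) thus ends at $N=5$ or
earlier. For $n_f=4$ this happens whenever the mean value of $\alpha_s$
is at least $0.324$.

The restriction $\nu\le3$ cannot be relaxed. Let $3<\nu<5$. Then
$\zeta(1-\nu)>0$, so $\cA_\nu(0)<0$, while $\cA_\nu>0$ at large $L$. Let
$L_*$ be the first positive zero of $\cA_\nu$, and take $\tau<L_*$.
Choose $\LA$ so that $L_2$ approaches $L_*$ from below. Then
$E^{\rm APT}\to+0$, and the value of $\LP$ that gives the same factor
tends to $Q_1$. At the same time $\LA\to Q_1e^{-(L_*-\tau)/2}<Q_1$. Thus
$\LA<\LP$ occurs already for $N=129$.

\subsection{Several moments and scales}

Now let one value of $\LP$ and one allowed value of $\LA$ describe a set
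of moments with $0<\nu\le3$ at the scales $Q_1<\dots<Q_m$. Put
$\delta=\ln(\LA^2/\LP^2)$ and $L_i=\ln(Q_i^2/\LA^2)$. For $i<j$ the two
evolutions differ by
\begin{equation}\label{e}
e_{Nij}=\ln\frac{E^{\rm APT}}{E^{\rm PT}}
=\nu\int_{L_i}^{L_j}dL\left[\frac1{L+\delta}-r_\nu(L)\right].
\end{equation}
We have $1/r_0=L+\Phi(L)$, where
\[
\Phi(L)=\frac{L^2}{e^L-1-L}=\left[\int_0^1dt\,(1-t)e^{tL}\right]^{-1}
\]
is positive and decreasing. If $\delta\le\Phi(L_m)$, then
$1/(L+\delta)\ge r_0>r_\nu$ throughout, and every $e_{Nij}$ is positive.
Consequently, if some combination of the $e_{Nij}$ with nonnegative
coefficients, not all zero, vanishes, then
$\delta>\Phi(L_m)>\Phi(L_m+\delta)$. In other words,
\begin{equation}\label{gap}
\frac{\LA}{\LP}>
\exp\left[\frac12\,\Phi\left(\ln\frac{Q_m^2}{\LP^2}\right)\right]>1\,.
\end{equation}

This covers two procedures. In the first, the data are arbitrary, and
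both parameters are fixed by the same positively weighted sum of the
measured values of $\ln E$. In the second, the logarithms of moments
generated in APT are fitted in PT by least squares, with free
normalizations and arbitrary weights $w_{Ni}>0$. Eliminating the
normalizations gives
\[
\chi^2=\sum_N\Big(\sum_iw_{Ni}\Big)^{-1}\sum_{i<j}w_{Ni}w_{Nj}\,e_{Nij}^2\,.
\]
Since $\partial e_{Nij}/\partial\LP>0$, a positive combination of the
$e_{Nij}$ vanishes at each stationary point of $\chi^2$.

\subsection{The NLO $Q^2$ evolution}

Let $a$ now be the exact two-loop coupling, $a'=-a^2(1+ca)$ with
$c=\beta_1/\beta_0^2>0$. Up to a constant factor in $\Lambda$, common to
PT and APT, it is determined by
\begin{equation}\label{two}
L=u-c\ln u\,,\qquad u=1/a+c\,,
\end{equation}
and its Landau singularity lies at $L_c=c-c\ln c$. We consider moments
given by a finite sum
\begin{equation}\label{class}
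M(L)=\sum_jd_j\,(1/a-\lambda_j)^{-\mu_j}\,,\qquad
d_j>0\,,\quad0<\mu_j\le3\,,\quad\lambda_j~\mbox{real}\,,
\end{equation}
and their images $\cM=[M]_{\rm an}$. The NLO solution is
$a^\nu[1+\kappa a+O(a^2)]$, where $\kappa$ depends on $N$ and on the
process. Two forms of it belong to the class (\ref{class}):
\begin{equation}\label{forms}
a^\nu+\kappa a^{\nu+1}\quad(\kappa\ge0,~0<\nu\le2)\,,\qquad
(1/a-\kappa/\nu)^{-\nu}\quad(\mbox{any }\kappa,~0<\nu\le3)\,.
\end{equation}
The first is the form used in Ref.~\cite{AM}. Let $L_s\ge L_c$ be the
rightmost real singularity of $M$. We show that, if
$\ln(Q_1^2/\LP^2)>L_s$, equality of the PT and APT evolution factors
again implies $\LA>\LP$.

We first recall the analytic structure of the coupling \cite{GGK}. For
$\eta>0$, the points of the upper half-plane with
${\rm Im}(u-c\ln u)=\eta$ form the curve
$|u|=(\eta+c\theta)/\sin\theta$, where $\theta=\arg u\in(0,\pi)$. On this
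curve $dL/du\ne0$, and ${\rm Re}\,L$ runs monotonically from $+\infty$ to
$-\infty$. So for ${\rm Im}\,L>0$ Eq.~(\ref{two}) has exactly one
solution with ${\rm Im}\,u>0$. It is analytic in $L$ and continues the
real solution $u>c$, for which $du/dL>0$.

Each function $f=(1/a-\lambda_j)^{-\mu_j/3}$ is therefore analytic
outside the cut $(-\infty,L_s]$, is positive for $L>L_s$, vanishes at
$+\infty$, and has ${\rm Im}\,f\le0$ for ${\rm Im}\,L>0$. A function with
these four properties has a Stieltjes representation
$f=\int d\omega(\sigma)/(L-\sigma)$ with a positive measure on
$\sigma\le L_s$ \cite{SSV}. We cube this representation and combine the
three denominators with Feynman parameters, as is usual for products of
Stieltjes functions. The sum over $j$ then takes the form
\begin{equation}\label{St}
M(L)=\int_{\sigma\le L_s}\frac{d\rho(\sigma)}{(L-\sigma)^3}\,,\qquad
d\rho\ge0\,.
\end{equation}

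Insert Eq.~(\ref{St}) into Eq.~(\ref{disp}). For $z=\ell-\sigma-i\pi$ we
have $|{\rm Im}\,z^{-3}|\le3\pi|z|^{-4}$. Splitting the $\ell$ integral
of this bound at $\ell=\sigma/2$ shows that it is $O(|\sigma|^{-3})$ as
$\sigma\to-\infty$. The integrations may thus be interchanged, and for
$L>L_s$
\begin{equation}\label{mix}
\cM(L)=\int d\rho(\sigma)\,\cA_3(L-\sigma)
=M(L)\,\langle g(L-\sigma)\rangle_L\,.
\end{equation}
Here $\cA_3$ and $g$ are the \emph{one-loop} functions of Eq.~(\ref{g}),
and $\langle\cdot\rangle_L$ is the average with the weight
$(L-\sigma)^{-3}d\rho(\sigma)$. In particular, $\cM>0$. For
$L_s<L_1<L_2$,
\begin{equation}\label{av}
\langle g(L_2-\sigma)\rangle_{L_2}>\langle g(L_1-\sigma)\rangle_{L_2}
\ge\langle g(L_1-\sigma)\rangle_{L_1}\,.
\end{equation}
The first step holds because $g$ increases. The second is Chebyshev's
inequality, since $g(L_1-\sigma)$ and the ratio of the weights,
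$[(L_1-\sigma)/(L_2-\sigma)]^3$, both decrease with $\sigma$. Hence
\begin{equation}\label{slow}
\frac{\cM(L_2)}{\cM(L_1)}>\frac{M(L_2)}{M(L_1)}\,.
\end{equation}
Finally, Eq.~(\ref{St}) is a positive superposition of logarithmically
convex functions. So $\ln M$ is convex, and $M(L+\tau)/M(L)$ is
nondecreasing in $L$. Together with Eq.~(\ref{slow}), this shows that any
$\LA\le\LP$ gives $E^{\rm APT}>E^{\rm PT}$, which proves the statement.

\section{Results and discussion}

Table~\ref{tab} applies the LO bounds to the $Q^2$ intervals and the
central values of $\LP$ of Ref.~\cite{SS3}. The entries follow by direct
substitution and involve no new fit. For $\Delta q_3$, the right-hand
side of Eq.~(\ref{Lambda0}) is $2.532$, while the left-hand side is
$2.518$ at 310~MeV and $2.546$ at 320~MeV. For $D^{\pi^+}_{u_v}$, the
right-hand side is $1.659$, while the left-hand side is $1.654$ at
280~MeV and $1.665$ at 290~MeV. The last line is Eq.~(\ref{misfit}) with
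$\nu\ge\nu(6)>1.08$.

\begin{table}[h]\small
\caption{The LO bounds for the kinematics of Ref.~\cite{SS3} at
$n_f=4$.}\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & $\Delta q_3$ & $D^{\pi^+}_{u_v}$\\ \hline\hline
$Q_1^2$, $Q_2^2$ [GeV$^2$] & 1,~65 & 1.25,~10\\
$\LP$ [MeV] & 256 & 231\\ \hline
$\bar a$ & 0.2225 & 0.2435\\
$\Lambda_0$ [MeV] & 310--320 & 280--290\\
$\LA(N)/\LP$, whenever $\LA(N)$ exists & $>1.21$ & $>1.21$\\
$E^{\rm APT}/E^{\rm PT}$ for $6\le N\le26$ and any $\LA$
 & $>1.037$ & $>1.067$\\ \hline
\end{tabular}
\end{center}
\end{table}

For both quantities, the scale parameter must grow by more than 21\% if
APT is to reproduce the PT evolution of even one of these moments. In
both cases $\bar a>3/14=0.2143$. The Jacobi reconstruction of
Ref.~\cite{SS3} uses the twelve moments $N=2,\dots,13$, and eight of them
cannot be matched by any choice of $\LA$. The difference between the two
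approaches therefore cannot be absorbed into $\Lambda$.

For fixed $\LP$ and $\LA$, Eq.~(\ref{main}) shows that
$\nu^{-1}\ln(E^{\rm APT}/E^{\rm PT})$ increases strictly with $N$.
Suppose that one moment is matched and that the two sets of positive
moments agree at $Q_2^2$. Then at $Q_1^2$ the higher moments are larger
in PT and the lower ones are larger in APT. This is in the same direction
as the excess of the PT input at large $x$ found in
Refs.~\cite{SS2,SS3}.

Our statements concern moments. A fit over a limited range of $x$ with a
prescribed input shape does not determine individual moments, and its
parameters need not obey our bounds. The fitted values of
Ref.~\cite{SS3} illustrate this. The result $\LA=307\pm25$~MeV for
$D^{\pi^+}_{u_v}$ lies above $\Lambda_0$, but the result
$\LA=280\pm15$~MeV for $\Delta q_3$ lies below it. At the central values,
the APT fit of $\Delta q_3$ thus gives a weaker evolution across the
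interval than the PT fit for every moment $2\le N\le128$. For the same
reason, the reversed order in Ref.~\cite{SS1} does not contradict
Eq.~(\ref{chain}).

At NLO we have established $\LA>\LP$ for the class (\ref{class}), and
Eq.~(\ref{slow}) proves for this class the slowing down observed in
Ref.~\cite{AM}. The ordering in $N$ and the maximal rate are proved here
in LO only.

\end{document}
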